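\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}

\title{\Large\textbf{A POLYNOMIAL LOWER BOUND FOR THE\\ OFF-DIAGONAL POSET RAMSEY NUMBERS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The poset Ramsey number $R(Q_m,Q_n)$ is the least $N$ such that every blue/red colouring of the subsets of $[N]$ contains a blue induced copy of the hypercube $Q_m$ or a red induced copy of $Q_n$.

Axenovich and Walzer placed this number between $m+n$ and $mn+m+n$. On the diagonal, Gajdzica, Hodor and Micek recently raised the lower bound to $n^{3/2-o(1)}$. What if one cube is much smaller than the other? Even for $m=\sqrt n$, the known lower bounds are only $(1+o(1))n$.

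We prove that $R(Q_m,Q_n)\geq c\,n\sqrt m/(\log n)^4$ for all $2\leq m\leq n$, where $c>0$ is absolute. Thus the Ramsey number is already superlinear when $m$ is a power of $\log n$, and from then on the ratio $R(Q_m,Q_n)/n$ grows polynomially with $m$. We also show that if the coordinates of the red cube are prescribed, as they are in the proof of the upper bound, then the answer is $mn$ up to a polylogarithmic factor. Our colourings use these coordinates as a write-once memory.
\end{abstract}

\section{Introduction}

For finite posets $\mathcal P$ and $\mathcal Q$, the \textit{Ramsey number} $R(\mathcal P,\mathcal Q)$ is the least $N$ for which every blue/red colouring of the hypercube $Q_N$ has a blue induced copy of $\mathcal P$ or a red induced copy of $\mathcal Q$. Every finite poset sits inside a hypercube, so the basic problem is to understand $R(Q_m,Q_n)$ as a function of $m\leq n$. It was posed by Axenovich and Walzer \cite{AW}, who proved that
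\begin{equation}\label{eq:AW}
m+n\leq R(Q_m,Q_n)\leq mn+m+n.
\end{equation}
For large $m$, Axenovich and Winter \cite{AWdiag} lowered the upper bound to $mn-(1-o(1))n\log m$. The question behind (\ref{eq:AW}) is whether the two dimensions add or multiply.

Most of the progress has been on the diagonal. Cox and Stolee \cite{CS} and Bohman and Peng \cite{BP} showed that $R(Q_n,Q_n)\geq 2n+1$. Winter \cite{WEH} obtained $2.02n$, and Ivan and Wessels \cite{IW} obtained $2.7n-O(1)$. Very recently, Gajdzica, Hodor and Micek \cite{GHM} proved that $R(Q_n,Q_n)=\Omega((n/\log n)^{3/2})$.

Much less is known away from the diagonal. Gr\'osz, Methuku and Tompkins \cite{GMT} gave the lower bound $m+n+1$, and Axenovich and Winter \cite{AWfixed} showed that $R(Q_2,Q_n)\geq n+n/(15\log n)$ for large $n$. Ivan and Wessels asked how their method fares in this setting, and expected it to give linear bounds such as $n+(1+c)m$ with $c<1$. The bound of \cite{GHM} for $R(Q_m,Q_m)$ is smaller than $n$ when $m\leq n^{2/3}$. To our knowledge, no lower bound in the literature exceeds $(1+o(1))n$ in that range.

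Our main result is that the growth is multiplicative as soon as $m$ exceeds a power of $\log n$.

\begin{theorem}\label{thm:main}
For all integers $2\leq m\leq n$,
$$R(Q_m,Q_n)\geq\frac{n\sqrt m}{10^6(\log n)^4}.$$
\end{theorem}

For example, $R(Q_m,Q_n)/n\to\infty$ when $m\geq(\log n)^9$, and $R(Q_m,Q_n)\geq n^{5/4-o(1)}$ when $m\geq\sqrt n$. Together with (\ref{eq:AW}), the theorem shows that $\log(R(Q_m,Q_n)/n)$ has order $\log m$ for $(\log n)^9\leq m\leq n$, and that $R(Q_m,Q_n)=n^{1+o(1)}$ if and only if $m=n^{o(1)}$. At $m=n$ it recovers the exponent $3/2$ of \cite{GHM}, with a worse logarithmic factor.

We need some terminology for our second result. We identify $Q_N$ with the subsets of $[N]=\{1,\dots,N\}$, and $\log$ is to base $2$. An \textit{up-set} is a family closed under taking supersets. For $X\subseteq[N]$, an \textit{embedding based on $X$} is an inclusion-preserving map $\phi$ from the subsets of $X$ to $Q_N$ such that $\phi(S)\cap X=S$ for all $S\subseteq X$. Its image is an induced copy of $Q_{|X|}$, and every induced copy of a hypercube arises in this way (Lemma~\ref{lem:base}).

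The proof of the upper bound in (\ref{eq:AW}) begins by choosing the base of the red cube arbitrarily; see the Blob Lemma in \cite{AWdiag}. Let $R^*(m,n)$ be the least $N\geq n$ such that every colouring of $Q_N$ has a blue induced copy of $Q_m$, or an embedding based on $[n]$ with red image. That proof gives $R(Q_m,Q_n)\leq R^*(m,n)\leq mn+m+n$. We show that the second inequality is tight up to logarithms.

\begin{theorem}\label{thm:base}
For all integers $2\leq m\leq n$,
$$R^*(m,n)\geq\frac{mn}{10^6(\log n)^5}.$$
\end{theorem}

Here is the idea. When we move around an embedding based on $X$, we decide which elements of $X$ are present, so we can use them to store information. Information written in an antichain cannot be changed by passing to a superset, as in the write-once memories of Rivest and Shamir \cite{RS}. Axenovich and Winter \cite{AWfixed} used this to store the order in which all the elements outside $X$ arrive. That costs about $\log n$ elements of $X$ per level, which is why their bound is $n+\Omega(n/\log n)$.

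We can afford far less than one element per level, so we store information about a sparse sample of the ground set only. For each dyadic interval of levels, we record which elements of a sample arrive in the lower half of the interval. A blue cube that meets the sample is then essentially confined to one half, and a fresh sample deals with that half. The red embedding may react to whatever we write. We overcome this by looking ahead, using monotonicity, before we write.

This proves Theorem~\ref{thm:base}. For Theorem~\ref{thm:main}, the colouring does not know where the memory is, and so each blue set must also contain a rare \textit{key} that points to it. The keys, and the tests that we use on the shortest intervals, are variants of the random families in \cite{GHM}, which in turn were inspired by Talagrand \cite{Tal}. Forcing an embedding to skip levels goes back to the pivots of \cite{WEH,IW}. The new ingredients are the sampled records, the look-ahead, and the use of keys as pointers.

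The paper is organised as follows. In Section 2 we introduce records and prove Theorem~\ref{thm:base}, assuming that suitable samples and tests exist. In Section 3 we construct the samples, the tests and the keys. In Section 4 we prove Theorem~\ref{thm:main}, and in Section 5 we discuss the remaining gap.

\section{A lower bound for a prescribed base}

We begin with a standard fact, which is Theorem 9 of \cite{AW}.

\begin{lemma}[Axenovich--Walzer]\label{lem:base}
Every induced copy of $Q_n$ in $Q_N$ is the image of an embedding based on some $X\subseteq[N]$ with $|X|=n$.
\end{lemma}
\begin{proof}
Let $\theta:Q_n\to Q_N$ be an isomorphism onto the copy, and choose $x_i\in\theta(\{i\})\setminus\theta([n]\setminus\{i\})$ for each $i\in[n]$. Then $x_i\in\theta(S)$ if and only if $i\in S$. So the $x_i$ are distinct, and we may rename $i$ as $x_i$.
\end{proof}

We work with general parameters, since the same construction serves both theorems. Let $m,L,J,H,T$ be positive integers, where $H$ and $T$ are powers of $2$, and suppose that
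\begin{equation}\label{eq:setup}
4\leq T\leq H,\qquad JH\leq 2^L,\qquad m\geq 50TL^3.
\end{equation}
In particular $L\geq2$. Put
$$N=JH-1\qquad\text{and}\qquad d=6L^2H/T.$$
Split $\{0,1,\dots,N\}$ into $J$ intervals of $H$ consecutive integers, called \textit{windows}. Bisect each window repeatedly until the pieces have $T$ elements. All the intervals so obtained, including the windows, are called \textit{blocks}. Those with $T$ elements are \textit{leaves}, and the others are \textit{inner} blocks. An inner block $I$ has a lower half $I^-$ and an upper half $I^+$. We say that a set $A\subseteq[N]$ \textit{lies in} $I$ if $|A|\in I$. Each set lies in $\log(H/T)+1\leq L$ blocks.

The next two lemmas provide the samples and the tests. They are proved in Section 3.

\begin{lemma}\label{lem:samples}
For each inner block $I$ there is a partition $[N]=B_{I,1}\cup\dots\cup B_{I,T}$, such that the following holds. For every $F\subseteq[N]$ with $|F|\geq m/2$, there are at most $2TL$ inner blocks $I$ for which $F$ is disjoint from some $B_{I,\sigma}$.
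\end{lemma}

\begin{lemma}\label{lem:tests}
For each leaf $I$ there are up-sets $\mathcal V_{I,1},\dots,\mathcal V_{I,N}$ such that, for every set $A$ lying in $I$:
\begin{enumerate}
\item $A\in\mathcal V_{I,j}$ for some $j$;
\item for every $j$ and every $F\subseteq A$ with $|F|\geq m/2$, there is $E\subseteq F$ with $|E|\leq6L$ and $A\setminus E\notin\mathcal V_{I,j}$.
\end{enumerate}
\end{lemma}

Fix such partitions and up-sets. For an inner block $I$, put $\Delta_I=|I|/T-1$. We also fix a map $\chi_I$ on $Q_N$, with at most $2^{(2\Delta_I+1)L}$ values, such that
\begin{equation}\label{eq:chi}
\chi_I(C)=\chi_I(C')\text{ and }C\neq C'\quad\Longrightarrow\quad |C|=|C'|\text{ and }|C\triangle C'|>2\Delta_I.
\end{equation}
Such a map comes from the usual colouring argument for coding with side information (compare \cite{Wit}). At most $(N+1)^{2\Delta_I}$ sets, including $C$ itself, are within distance $2\Delta_I$ of a given set $C$. So we can greedily label the sets with $(N+1)^{2\Delta_I}$ labels in such a way that distinct sets within this distance get different labels. Let $\chi_I(C)$ consist of the label of $C$ and the number $|C|$.

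A \textit{register of capacity $t$} is a list of $t$ disjoint ordered pairs of elements of $[N]$. It is \textit{blank} in a set $A$ if $A$ contains none of these elements. It \textit{holds a value} in $A$ if $A$ contains exactly one element of each pair, and there are $2^t$ possible values. To \textit{write} a value in a blank register is to add the corresponding $t$ elements. Note that
\begin{equation}\label{eq:register}
\text{if $A'\subseteq A$ and a register holds a value in both sets, then the two values are equal.}
\end{equation}

A \textit{memory} is a sequence $G$ of $d$ distinct elements of $[N]$. We also write $G$ for the set of its terms. For each window, we fix a way of dividing up the positions $1,\dots,d$, so that every memory gives the blocks of that window the following pairwise disjoint registers.
\begin{itemize}
\item A leaf has one register of capacity $L$, called its \textit{header}. It is used to store an element of $[N]$.
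\item An inner block $I$ has a \textit{header} of capacity $(2\Delta_I+2)L$, used to store a pair $(\sigma,\chi_I(C))$ with $\sigma\in[T]$. It also has $\Delta_I$ \textit{entries} of capacity $L$, each used to store an element of $\{0,1,\dots,N\}$.
\end{itemize}
A block $I$ needs at most $6L|I|/T$ positions. Hence a window needs at most $L\cdot6LH/T=d$ positions, and there is enough room.

Let $G$ be a memory and let $A$ lie in a block $I$. If $I$ is a leaf, we say that $A$ \textit{has a record for $I$} in $G$ if the header of $I$ holds some $j$ in $A$, and $A\in\mathcal V_{I,j}$. If $I$ is an inner block, we say that $A$ \textit{has a record for $I$} in $G$ if there are $\sigma\in[T]$ and $C\subseteq[N]$ satisfying the four conditions below. In them, $B=B_{I,\sigma}$, and $M$ is the union of $C$ with the set of non-zero values held by the entries of $I$ in $A$.
\begin{enumerate}[label=(R\arabic*)]
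\item In $A$, the header of $I$ holds $(\sigma,\chi_I(C))$, and each entry of $I$ is blank or holds an element of $\{0,1,\dots,N\}$.
\item $C\subseteq A\cap B$ and $|(A\cap B)\setminus C|\leq\Delta_I$.
\item If $A$ lies in $I^-$, then $A\cap B\subseteq M$.
\item If $A$ lies in $I^+$, then no entry of $I$ is blank in $A$, and $M\subseteq A$.
\end{enumerate}
We call $B$ the \textit{sample} and $M$ the \textit{cut} of the record. Finally, $A$ is \textit{certified} by $G$ if it has a record in $G$ for every block in which it lies.

The point of the definition is that a record in the upper half of a block constrains all the sets below it.

\begin{lemma}\label{lem:cut}
Let $I$ be an inner block, and let $A'\subseteq A$ both have records for $I$ in $G$. Suppose that $A$ lies in $I^+$, and that its record has sample $B$ and cut $M$. If $A'$ lies in $I^+$, then $M\subseteq A'$. If $A'$ lies in $I^-$, then $A'\cap B\subseteq M$.
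\end{lemma}
\begin{proof}
Let $\sigma,C,M$ and $\sigma',C',M'$ belong to the two records. By (\ref{eq:register}), we have $\sigma'=\sigma$ and $\chi_I(C')=\chi_I(C)$. So $C$ and $C'$ are subsets of $A\cap B$ of the same size. By (R2) for $A$, each of them omits at most $\Delta_I$ elements of $A\cap B$. Thus $|C\triangle C'|\leq2\Delta_I$, and (\ref{eq:chi}) gives $C'=C$.

Every entry holds a value in $A$, and by (\ref{eq:register}) it is blank or holds the same value in $A'$. Hence $M'\subseteq M$, with equality if $A'$ lies in $I^+$. Now apply (R3) or (R4) to $A'$.
\end{proof}

We next show that certified sets are unavoidable.

\begin{proposition}\label{prop:hit}
Let $\phi$ be an embedding based on $X$, let $G\subseteq X$ be a memory, and let $S\subseteq X\setminus G$. If $\phi(S)$ and $\phi(S\cup G)$ lie in the same window, then $\phi(S')$ is certified by $G$ for some $S'$ with $S\subseteq S'\subseteq S\cup G$.
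\end{proposition}
\begin{proof}
For a block $I$ of this window, let $G_I$ be the set of elements in the registers of $I$ and of all the blocks contained in $I$. We prove the following by induction on $|I|$. The proposition is the case where $I$ is the window.

\medskip
\noindent\textit{If $S\subseteq X\setminus G_I$, and $\phi(S)$ and $\phi(S\cup G_I)$ both lie in $I$, then there is $S'$ with $S\subseteq S'\subseteq S\cup G_I$ such that $\phi(S')$ has a record for every block contained in $I$ in which it lies.}
\medskip

Since $G\subseteq X$, each register has the same contents in $S'$ and in $\phi(S')$. If $I$ is a leaf, choose $j$ with $\phi(S)\in\mathcal V_{I,j}$, and obtain $S'$ by writing $j$ in the header. This works because $\mathcal V_{I,j}$ is an up-set.

Now let $I$ be an inner block. The set $D=\phi(S\cup G_I)\setminus\phi(S)$ has fewer than $|I|$ elements. So we can choose $\sigma$ such that $B=B_{I,\sigma}$ satisfies $|D\cap B|\leq\Delta_I$. Put $C=\phi(S)\cap B$. Then (R2) holds for $\phi(S')$ whenever $S\subseteq S'\subseteq S\cup G_I$.

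Let $P$ be obtained from $S$ by writing $(\sigma,\chi_I(C))$ in the header of $I$, and put $M=C$. We repeat the following step for as long as possible: if
$$\phi(P\cup G_{I^-})\cap B$$
has an element $y\notin M$, then enlarge $P$ by writing $y$ in a blank entry of $I$, and add $y$ to $M$. Note that $G_{I^-}$ is used only to look ahead, and is not added to $P$. The elements $y$ are distinct members of $D\cap B$. So there are at most $\Delta_I$ steps, and we never run out of entries. As $P$ only grows, at the end we have
\begin{equation}\label{eq:fixed}
\phi(P\cup G_{I^-})\cap B=M.
\end{equation}

Suppose first that $\phi(P\cup G_{I^-})$ lies in $I^-$. Then so does $\phi(P)$, and we apply the induction hypothesis to $I^-$ and $P$. The resulting set satisfies $P\subseteq S'\subseteq P\cup G_{I^-}$. So $\phi(S')$ lies in $I^-$, the registers of $I$ are as in $P$, and (R3) follows from (\ref{eq:fixed}).

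Otherwise $\phi(P\cup G_{I^-})$ lies in $I^+$. Obtain $P'$ from $P\cup G_{I^-}$ by writing $0$ in all the blank entries of $I$. Both $\phi(P')$ and $\phi(P'\cup G_{I^+})$ lie in $I^+$, so we may apply the induction hypothesis to $I^+$ and $P'$. For the resulting $S'$, the set $\phi(S')$ lies in $I^+$, the registers of $I$ are as in $P'$, and (R4) follows from (\ref{eq:fixed}).

In both cases $\phi(S')$ also has a record for $I$, which completes the induction.
\end{proof}

On the other hand, certified sets do not form large cubes unless they use many memories.

\begin{proposition}\label{prop:free}
Let $\mathcal B\subseteq Q_N$, and suppose that each $A\in\mathcal B$ is certified by a memory $G(A)$. Let $k$ be a positive integer such that, on every chain in $\mathcal B$ lying in a single window, $G(A)$ takes at most $k$ values. If
$$m\geq50kL^2(TL+J),$$
then $\mathcal B$ contains no induced copy of $Q_m$.
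\end{proposition}
\begin{proof}
Suppose otherwise. By Lemma~\ref{lem:base}, there is an embedding $\psi$ with image in $\mathcal B$, based on a set $X$ of size $m$. We walk down this cube, maintaining a set $S\subseteq X$ and a set $F\subseteq S$ of \textit{free} elements. Initially $S=F=X$. To \textit{keep} a free element is to remove it from $F$ only, and to \textit{drop} it is to remove it from both $F$ and $S$. Elements that are not free are never touched again.

There are $s=\lfloor m/(14L)\rfloor$ rounds. In round $t$, let $A_t=\psi(S)$, where $S$ is the set at the start of the round. Using the records of $A_t$ in $G(A_t)$, we do the following.
\begin{enumerate}[label=(\alph*)]
\item Let $I$ be the leaf in which $A_t$ lies, and let $j$ be the value of its header. By Lemma~\ref{lem:tests}, there is a set $E$ of at most $6L$ free elements with $A_t\setminus E\notin\mathcal V_{I,j}$. Drop these elements.
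\item Consider in turn each inner block $I$ such that $A_t$ lies in $I^+$. Let $B$ and $M$ be the sample and the cut of the record for $I$. If $B$ contains a free element, choose one, say $x$. Drop $x$ if $x\in M$, and keep it if $x\notin M$.
\end{enumerate}
Each round removes at most $7L$ elements from $F$. So $|F|\geq m/2$ throughout, as step (a) requires. We obtain sets $A_1\supseteq A_2\supseteq\dots\supseteq A_s$. An element kept in round $t$ belongs to all the later sets, and an element dropped in round $t$ belongs to none of them.

Call an inner block $I$ \textit{bad} if the final set $F$ is disjoint from some $B_{I,\sigma}$, and \textit{good} otherwise. By Lemma~\ref{lem:samples}, at most $2TL$ blocks are bad. Let $b(I)$ be the number of bad blocks contained in $I$, including possibly $I$ itself. Fix a memory $G$, and let $v(I)$ be the number of rounds $t$ such that $G(A_t)=G$ and $A_t$ lies in $I$.

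\begin{claim}\label{clm:one}
If $I$ is a leaf, then $v(I)\leq1$. If $I$ is a good inner block, then $v(I^-)=0$ or $v(I^+)\leq1$.
\end{claim}
\begin{proof}
Let $I$ be a leaf, and suppose that rounds $t<t'$ are both counted by $v(I)$. By (\ref{eq:register}), the header of $I$ holds the same value $j$ in $A_t$ and $A_{t'}$, so $A_{t'}\in\mathcal V_{I,j}$. But $A_{t'}\subseteq A_t\setminus E$, where $E$ is the set from step (a) of round $t$. This is impossible, as $\mathcal V_{I,j}$ is an up-set.

Now let $I$ be a good inner block with $v(I^+)\geq1$, and let $t$ be the first round counted by $v(I^+)$. Every other round counted by $v(I)$ comes after $t$. Let $B$ and $M$ be the sample and the cut used for $I$ in round $t$. Since $I$ is good, an element $x\in B$ was chosen in step (b). If $x\in M$, then no later set contains $M$, and Lemma~\ref{lem:cut} gives $v(I^+)=1$. If $x\notin M$, then every later set has an element in $B\setminus M$, and Lemma~\ref{lem:cut} gives $v(I^-)=0$.
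\end{proof}

\begin{claim}\label{clm:two}
If $|I|=2^hT$, then $v(I)\leq(h+1)(b(I)+1)$.
\end{claim}
\begin{proof}
We use induction on $h$, the case $h=0$ being part of Claim~\ref{clm:one}. If $I$ is a good inner block, then Claim~\ref{clm:one} gives
$$v(I)\leq1+\max\{v(I^-),v(I^+)\}\leq1+h(b(I)+1).$$
If $I$ is bad, then $v(I)=v(I^-)+v(I^+)\leq h(b(I^-)+b(I^+)+2)=h(b(I)+1)$.
\end{proof}

The sets $A_t$ lying in a window $w$ use at most $k$ memories, and by Claim~\ref{clm:two} each memory accounts for at most $L(b(w)+1)$ of these rounds. Summing over the windows gives
$$s\leq kL(2TL+J)\leq2kL(TL+J).$$
However, the assumption on $m$ gives $s\geq\lfloor\frac{50}{14}kL(TL+J)\rfloor\geq3kL(TL+J)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:base}]
Let $L=\lceil2\log n\rceil\leq3\log n$. Since $R^*(m,n)\geq n$, we may assume that $m\geq400L^3$. Let $T$ be the largest power of $2$ that is at most $m/(100L^3)$, and let $H$ be the largest power of $2$ that is at most $nT/(6L^2)$. Then
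$$H\geq\frac{mn}{2400L^5}\geq\frac{mn}{10^6(\log n)^5},$$
so it is enough to show that $R^*(m,n)\geq H$. We may assume that $H>n$. Take $J=1$. Then (\ref{eq:setup}) holds, $N=H-1\geq n$, and $d\leq n$.

Fix a memory $G\subseteq[n]$. Colour a set blue if it is certified by $G$, and red otherwise. There is only one window, so Proposition~\ref{prop:hit} with $S=\emptyset$ shows that every embedding based on $[n]$ has a blue set in its image. Since $m\geq100TL^3\geq50L^2(TL+1)$, Proposition~\ref{prop:free} with $k=1$ shows that there is no blue induced copy of $Q_m$.
\end{proof}

\section{Existence of samples, tests and keys}

In this section the parameters are arbitrary, subject to (\ref{eq:setup}).

\begin{proof}[Proof of Lemma~\ref{lem:samples}]
Independently for each inner block, put each element of $[N]$ in a uniformly random class. It is enough to consider sets $F$ of size $f=\lceil m/2\rceil$. For one block, such a set misses some class with probability at most $Te^{-f/T}$. There are fewer than $2JH/T$ blocks, so the sum of these probabilities is at most
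$$2^{L+1}e^{-f/T}\leq e^{-f/(2T)},$$
where we used $f\geq2T(L+1)$. By independence, the probability that $F$ misses a class in at least $2TL$ blocks is at most $(e^{-f/(2T)})^{2TL}=e^{-fL}$. There are at most $N^f<e^{fL}$ choices of $F$, so some outcome has the required property.
\end{proof}

The tests and the keys come from a Poisson family of random sets, as in \cite{GHM}. Given $0<p<1$ and $\lambda>0$, let $\mu(W)=p^{|W|}(1-p)^{N-|W|}$ for $W\subseteq[N]$. Let $\mathcal W(p,\lambda)$ be the random family that contains each $W$ independently with probability $1-e^{-\lambda\mu(W)}$.

\begin{lemma}\label{lem:poisson}
Let $P,Z\subseteq[N]$ be disjoint, and put $\eta=\lambda(1-p)^{|P|}$.
\begin{enumerate}
\item The probability that some $W\in\mathcal W(p,\lambda)$ is disjoint from $P$ is at most $\eta$.
\item The probability that no $W\in\mathcal W(p,\lambda)$ satisfies $W\cap P=\emptyset$ and $|W\cap Z|\leq2p|Z|$ is at most $e^{-\eta/2}$.
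\end{enumerate}
\end{lemma}
\begin{proof}
A family $\mathcal A$ is disjoint from $\mathcal W(p,\lambda)$ with probability $e^{-\lambda\mu(\mathcal A)}$. The sets disjoint from $P$ have measure $(1-p)^{|P|}$, which gives the first part. By Markov's inequality, the sets with $|W\cap Z|\leq2p|Z|$ carry at least half of this measure, which gives the second.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tests}]
Let $p=1/T$. For a leaf $I$, let $\lambda=\frac14(1-p)^{-\min I}$. For each $j\in[N]$, take an independent copy of $\mathcal W(p,\lambda)$, and let $\mathcal V_{I,j}$ consist of the sets that meet all its members.

If $A$ lies in $I$, then $\mathbb P[A\notin\mathcal V_{I,j}]\leq1/4$ by Lemma~\ref{lem:poisson}. So the first property fails with probability at most $2^N4^{-N}\leq1/2$.

For the second property, it is enough to treat subsets $Z\subseteq A$ of size $3TL\leq m/2$ in place of $F$. Apply Lemma~\ref{lem:poisson} with $P=A\setminus Z$. As $|A|-\min I\leq T$,
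$$\eta\geq\tfrac14(1-p)^{T-3TL}\geq\tfrac14e^{3L-1}\geq6\cdot2^L\geq6N.$$
So, except with probability $e^{-3N}$, the family defining $\mathcal V_{I,j}$ has a member $W$ with $W\cap A\subseteq Z$ and $|W\cap Z|\leq6L$. We may then take $E=W\cap Z$. There are at most $N3^N$ triples $(j,A,Z)$, and $N3^Ne^{-3N}<1/2$. Hence some outcome has both properties.
\end{proof}

We now define the keys. A \textit{weight} is a number of the form $r=2^idL$, where $i\geq0$ is an integer and $r\leq H/2$. There are at most $L$ weights. A \textit{key} is a triple $\kappa=(w,r,G)$ consisting of a window, a weight and a memory. We will give each key an up-set $\mathcal U_\kappa$, and say that $\kappa$ is \textit{open at} $A$ if $A$ lies in $w$ and $A\in\mathcal U_\kappa$.

\begin{lemma}\label{lem:keys}
The up-sets $\mathcal U_\kappa$ can be chosen to have the following properties.
\begin{enumerate}
\item Let $\kappa=(w,r,G)$, let $A$ lie in $w$, and let $Z\subseteq[N]\setminus A$ have size $4H$. Then there is $E\subseteq Z$ with $|E|\leq8r$ and $A\cup E\in\mathcal U_\kappa$.
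\item For every chain in $Q_N$, the keys that are open at some member of the chain have total weight at most $JHL$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $r_0=dL$. Since $d\geq6L^2\geq24$, the number of keys is at most $JLN^d\leq2^{(d+2)L}\leq e^{r_0}$. For a key $\kappa=(w,r,G)$, let
$$p=r/H,\qquad u=\max w,\qquad\lambda=e^{-2r}(1-p)^{u-N}.$$
Take a copy of $\mathcal W(p,\lambda)$, independently for different keys, and let $\mathcal U_\kappa$ consist of the sets that contain one of its members.

For the first property, apply Lemma~\ref{lem:poisson} with $P=[N]\setminus(A\cup Z)$. As $u-|A|\leq H$,
$$\eta=e^{-2r}(1-p)^{u-|A|-4H}\geq e^{-2r}(1-p)^{-3H}\geq e^r\geq e^{r_0}.$$
So, except with probability $\exp(-e^{r_0}/2)$, the family has a member $W\subseteq A\cup Z$ with $|W\cap Z|\leq8r$, and we may take $E=W\cap Z$. There are at most $e^{r_0}3^N$ triples $(\kappa,A,Z)$. Since $e^{r_0}/4\geq\max\{r_0,2N\}$, the first property fails with probability at most $3^Ne^{-2N}<1/2$.

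For the second property, it is enough to consider maximal chains. Fix one. If $\kappa$ is open at some member, then the member of size $u$ belongs to $\mathcal U_\kappa$. By Lemma~\ref{lem:poisson}, this has probability at most $\lambda(1-p)^{N-u}=e^{-2r}$. Let $\Sigma$ be the total weight of the keys that are open at some member of the chain. By independence,
$$\mathbb E[e^\Sigma]\leq\prod_{(w,r,G)}(1+e^{-2r}e^r)\leq\exp\Big(\sum_{(w,r,G)}e^{-r}\Big)\leq e.$$
Thus $\mathbb P[\Sigma>JHL]\leq e^{1-JHL}$. There are $N!\leq2^{JHL}$ maximal chains and $JHL\geq8$, so the second property fails with probability at most $e(2/e)^8<1/2$. Hence some outcome has both properties.
\end{proof}

\section{Proof of the main result}

It is tempting to colour a set blue whenever it is certified by the memory of an open key. A blue cube could then open a large number of keys and use them one after another, so we must cap the number of open keys. A red cube could in turn exceed the cap on purpose. This is the reason for the weights: when one weight is over the cap we move to the next, and the second part of Lemma~\ref{lem:keys} pays for the extra cost.

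\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L=\lceil2\log n\rceil\leq3\log n$. Since $R(Q_m,Q_n)\geq n$, we may assume that $\sqrt m\geq320L^4$. Put
$$J=\left\lfloor\frac{\sqrt m}{320L^4}\right\rfloor\qquad\text{and}\qquad K=18JL,$$
and let $H$ and $T$ be the powers of $2$ with
$$n/16<H\leq n/8\qquad\text{and}\qquad54JL^3\leq T<108JL^3.$$
Then $4\leq T\leq\sqrt n\leq H$ and $JH\leq n^2\leq2^L$. Moreover,
\begin{equation}\label{eq:m}
m\geq320^2J^2L^8\geq50\cdot18JL^2\cdot L^2\cdot109JL^4\geq50(KL)L^2(TL+J).
\end{equation}
In particular (\ref{eq:setup}) holds. The choice of $T$ also gives
\begin{equation}\label{eq:d}
9JdL\leq H,
\end{equation}
so $dL$ is a weight. We will colour $Q_N$, where $N=JH-1$, with no blue induced $Q_m$ and no red induced $Q_n$. This suffices, because it gives
$$R(Q_m,Q_n)\geq JH\geq\frac{\sqrt m}{640L^4}\cdot\frac n{16}\geq\frac{n\sqrt m}{10^6(\log n)^4}.$$

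Fix up-sets as in Lemma~\ref{lem:keys}. Call a set $A$ \textit{$r$-crowded} if more than $K$ keys of weight $r$ are open at $A$. A key that is open at $A$ is open at every superset of $A$ lying in the same window, so such supersets of an $r$-crowded set are $r$-crowded. The largest weight exceeds $H/4$, and $KH/4>JHL$. So, by Lemma~\ref{lem:keys}, no set is crowded for the largest weight.

Colour $A$ \textbf{blue} if there is a key $(w,r,G)$ such that
\begin{itemize}
\item $(w,r,G)$ is open at $A$,
\item $A$ is not $r$-crowded, and
\item $A$ is certified by $G$.
\end{itemize}
Colour all other sets \textbf{red}.

\medskip
\noindent\textit{There is no blue copy of $Q_m$.} Assign one such key to each blue set $A$, and let $G(A)$ be its memory. Consider a blue chain lying in one window, and a weight $r$. Among the members whose assigned key has weight $r$, take the largest. All the keys of weight $r$ assigned to members of the chain are open at this set, and it is not $r$-crowded. So there are at most $K$ such keys, and $G(A)$ takes at most $KL$ values on the chain. By (\ref{eq:m}), Proposition~\ref{prop:free} applies with $k=KL$.

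\medskip
\noindent\textit{There is no red copy of $Q_n$.} Let $\phi$ be an embedding based on a set $X$ of size $n$. By Lemma~\ref{lem:base}, it is enough to find a blue set in its image. We construct sets $\emptyset=S_1\subseteq S_2\subseteq\dots\subseteq X$, each of size at most $2H$.

In step $t$, let $A_t=\phi(S_t)$, let $w_t$ be the window in which $A_t$ lies, and let $r_t$ be the least weight for which $A_t$ is not crowded. We have $|X\setminus S_t|\geq6H\geq4H+d$. So we can choose, inside $X\setminus S_t$, a memory $G_t$ and a set $Z_t$ of size $4H$ that is disjoint from it. Note that $Z_t\cap A_t=\emptyset$. Let $\kappa_t=(w_t,r_t,G_t)$. By Lemma~\ref{lem:keys}, there is $E_t\subseteq Z_t$ with $|E_t|\leq8r_t$ and $A_t\cup E_t\in\mathcal U_{\kappa_t}$. Put
$$S_{t+1}=S_t\cup E_t\cup G_t.$$
If $\phi(S_{t+1})$ lies in $w_t$ and is not $r_t$-crowded, we stop. Otherwise we go on to step $t+1$.

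If we do not stop at step $t$, then every later set $A_{t'}$ lies in a higher window or is $r_t$-crowded. Hence the pairs $(w_t,r_t)$ are all distinct.

We must check that $|S_{t+1}|\leq2H$. Step $j$ adds at most $8r_j+d\leq9r_j$ elements. At most $J$ steps have $r_j=dL$, and by (\ref{eq:d}) they add at most $H$ elements in total. In each of the other steps, $A_j$ is $(r_j/2)$-crowded. So the keys with window $w_j$ and weight $r_j/2$ that are open at $A_j$ have total weight more than $Kr_j/2$. These collections of keys are disjoint for different $j$, and the sets $A_j$ form a chain. By Lemma~\ref{lem:keys}, the sum of $r_j$ over such steps $j\leq t$ is at most $2JHL/K=H/9$. So these steps also add at most $H$ elements, as required.

There are finitely many pairs $(w,r)$, so the process stops at some step $t$. Let $S=S_t\cup E_t$. Then
$$A_t\cup E_t\subseteq\phi(S)\subseteq\phi(S\cup G_t)=\phi(S_{t+1}).$$
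It follows that, whenever $S\subseteq S'\subseteq S\cup G_t$, the set $\phi(S')$ lies in $w_t$, the key $\kappa_t$ is open at it, and it is not $r_t$-crowded. By Proposition~\ref{prop:hit}, one of these sets is certified by $G_t$. That set is blue, and the proof is complete.
\end{proof}

\section{Limitations and future directions}

Theorem~\ref{thm:main} does not determine the order of $R(Q_m,Q_n)$. Up to logarithms, a factor of $\sqrt m$ separates it from the upper bound, and it is easy to see where our proof loses this factor. Proposition~\ref{prop:free} needs $m$ to exceed roughly $kT$. To fit one memory for each of the $J$ windows inside the base of the red cube, we take $T$ to be roughly $J$. To pay for the crowded sets, we take $k$ to be roughly $J$ as well. When the base is prescribed, one memory suffices, and the loss disappears.

Theorem~\ref{thm:base} has a consequence for upper bounds. No argument that fixes the base of the red cube before looking at the colouring can improve (\ref{eq:AW}) by more than a polylogarithmic factor. We do not know whether the freedom to choose the base is really worth a power of $m$.

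\begin{question}
Fix $0<\alpha<1$ and let $m=\lfloor n^\alpha\rfloor$. Is $R(Q_m,Q_n)=n^{1+\alpha-o(1)}$?
\end{question}

Our bounds also say nothing when $m$ is very small, since the records use all $\log n$ dyadic scales and spend about $\log n$ elements on naming one element. For fixed $m$, Winter \cite{WIII} conjectured that $R(Q_m,Q_n)=n+o(n)$. By Theorem~\ref{thm:main}, even $R(Q_m,Q_n)=O(n)$ fails once $m/(\log n)^8\to\infty$. We have not tried to optimise this exponent, and it would be interesting to locate the transition.

\begin{question}
How quickly must $m$ grow with $n$ in order that $R(Q_m,Q_n)/n\to\infty$?
\end{question}

\end{document}
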